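\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}
\newcommand{\e}[3]{\mbox{$#1$\,(#2,\,#3)}}

\title{Compact packings with three sizes of discs, without polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A family of discs with disjoint interiors is a {\em compact packing} if the segments between the centres of tangent discs triangulate the plane \cite{FT64}.
With two sizes of discs, Kennedy found that nine ratios occur \cite{Ken06}.
Here a ``packing'' is, by default, a compact packing in which the radii are $s<r<1$ and all three are used.
Messerschmidt showed that finitely many pairs $(r,s)$ are possible \cite{Mes20}, and Fernique, Hashemi and Sizova counted them:

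\begin{theorem}[\cite{FHS18,FHS21}]
\label{th:164}
The number of pairs $(r,s)$ which admit a packing is $164$.
\end{theorem}

Theirs is the only proof we know.
It converts angle equations into polynomials, computes resultants, filters several hundred thousand pairs of roots and checks the survivors in exact arithmetic.
It then exhibits $164$ packings, found one by one.

We propose a route with no polynomial system and no test of equality between algebraic numbers.
Most of the packings come from one construction on the sphere, where the Gauss--Bonnet formula takes care of the large discs and only a list of at most four integers has to be inspected.
The converse then needs only inequalities, which are left to a program of fewer than a hundred lines.

{\bf We have not run this program, so this note falls short of a complete new proof of Theorem~\ref{th:164}.}
What the program must output is Statement (C) of Section~\ref{sec:one}.
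We prove the following.

\begin{theorem}
\label{th:here}
There is an explicit set $\mathcal L$ of $164$ pairs $(r,s)$ such that:
\begin{enumerate}
\item each pair of $\mathcal L$ admits a packing;
\item each packing with no contact between a small and a medium disc has its radii in $\mathcal L$;
\item if {\rm (C)} holds, then every packing has its radii in $\mathcal L$.
\end{enumerate}
\end{theorem}

The first two parts need only a pocket calculator; the decimals below were computed by hand.

No result of \cite{FHS18,FHS21} is assumed, but we owe much to these papers.
Their list guided our constructions, and (C) was formulated from the outputs they report.
The bound on $r/s$, the notion of two phases, the condition on factors of length three, Lemma~\ref{lem:odd} and the cases of Lemma~\ref{lem:eight} are theirs.
The ten words of Table~\ref{tab:ten} and the associated tiles are Kennedy's.
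Uniqueness by monotonicity, and its numerical use, are due to Messerschmidt \cite{Mes20,Mes21}.
Building compact packings from orbifolds was proposed by Connelly and Pierre \cite{CP19}.

\section{Notations}

The {\em corona} of a disc is the cyclic word on $\{1,\mathrm r,\mathrm s\}$ which lists the sizes of its neighbours, up to reversal.
It is called small, medium or large according to the central disc.
The notation $S/R$ stands for a small corona $S$ and a medium corona $R$.
The {\em angle vector} $(k_1,\ldots,k_6)$ of a corona counts its unordered pairs of consecutive letters 11, 1r, 1s, rr, rs, ss.

The {\em triangle} xyz joins the centres of three mutually tangent discs of sizes $x,y,z$, and $\widehat{yxz}$ is its angle at the first centre.
If the discs have curvatures $a,b,c$, then
\begin{equation}
\label{eq:angle}
\tan\frac{\widehat{yxz}}2=\frac a{\sqrt{ab+bc+ca}}.
\end{equation}
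Put $u=r/s$.
After scaling, the large, medium and small discs have curvatures $r$, $1$ and $u$.
The angles at small and medium discs thus extend to $0\le r\le1\le u$.

Let $P_S(r,u)$ and $M_R(r,u)$ be the angle sums of a small corona $S$ and of a medium corona $R$.
A corona {\em closes} if its sum is $2\pi$.
By \eqref{eq:angle}, both sums decrease with $r$, strictly if the word contains 1.
As $u$ grows, $P_S$ increases and $M_R$ decreases.
For $r>0$ this is strict if $S$ has a letter other than s, respectively if $R$ contains s.

\begin{lemma}
\label{lem:unique}
Suppose that $S$ contains {\rm r}, that $R$ contains {\rm s}, and that one of them contains {\rm 1}.
Then they close together for at most one pair $(r,s)$.
\end{lemma}

\begin{proof}
Take two solutions $(r,u)$ and $(r',u')$ with $r\le r'$.
The word $S$ gives $u\le u'$ and the word $R$ gives $u'\le u$.
The word containing 1 then gives $r=r'$.
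\end{proof}

\section{Small coronas}

Consider a small corona other than ssssss.
Its angles are at least $\pi/3$, and not all equal to it, so it has at most five letters.
Replace each r by 1, and note that $\widehat{1s1}<\pi$ and $\widehat{1ss}<\pi/2$.
The words with a single 1, as well as 11s and 1s1s, then have too small a sum.
This leaves the ten words of Table~\ref{tab:ten}, with $\mathrm x=\mathrm s$.

By monotonicity, each of these words closes around a disc of size $x$ for one value $x=\rho_i$.
In a packing we have $P_S(1,u)\le P_S(r,u)=2\pi$, so $1/u\ge\rho_i$ for some $i$.
Hence
\begin{equation}
\label{eq:ten}
1<u<10.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{cllll}
$i$ & word & $\rho_i$ & tile & corners (degrees)\\ \hline
0 & 11111 & 0.7013 & pentagon & 108\\
1 & 1111x & 0.6376 & hexagon & 104.72, 150.55\\
2 & 111xx & 0.5452 & hexagon & 99.34, 140.66\\
3 & 11x1x & 0.5333 & band & $139.29+40.71j$, $j\ge0$\\
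4 & 1111 & 0.4142 & square & 90\\
5 & 11xxx & 0.3861 & regular hexagon & 120\\
6 & 1x1xx & 0.3492 & whole plane & none\\
7 & 111x & 0.2808 & rhombus & 77.34, 102.66\\
8 & 111 & 0.1547 & triangle & 60\\
9 & 11xx & 0.1010 & triangle & 60
\end{tabular}
\caption{Coronas on two letters. The last two columns are used in Section~\ref{sec:two}.}
\label{tab:ten}
\end{table}

\section{Spheres}
\label{sec:spheres}

We use a classical fact \cite[\S13.3]{Thu}: a closed flat surface with cone points, all of whose angles have the form $2\pi/n$, is the quotient of the plane by a discrete group of isometries.
The integer $n$ is the {\em order} of the cone point.
Call a list of orders {\em good} if it is one of
$$
(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6),
$$
possibly with one entry removed.

We glue triangles along their sides, respecting the labels of the vertices.
A free side whose two ends are the same vertex, labelled x, is closed by a {\em cap}, which contains one cone point:
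\begin{itemize}
\item order $2$: the side is folded at its midpoint;
\item order $3$: we attach the quotient of a triangle xxx by its rotation of order three;
\item order $6$: we attach a triangle xxx and glue its other two sides together.
\end{itemize}

\begin{lemma}
\label{lem:sphere}
Let $N$ be a vertex of a sphere made of triangles and caps.
If the cone points other than $N$ have integer orders which form a good list, then the sphere is the quotient of a compact packing.
\end{lemma}

\begin{proof}
The angle defects of a sphere add up to $4\pi$, and each of the four full lists has $\sum(1-1/n)=2$.
So the angle at $N$ is $2\pi$ if the list is full, and $2\pi/n$ if the entry $n$ was removed.
The sphere is therefore a quotient of the plane, and its pieces lift to an edge-to-edge tiling by labelled triangles.
In each triangle, draw the three mutually tangent sectors centred at the vertices.
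These sectors assemble into the required discs.
\end{proof}

\paragraph{Loops.}
Take an isosceles triangle $T=\mathrm{xxy}$, identify its two vertices x, and close its base by a cap of order $n$.
The result is a digon bounded by two edges xy, which we call the {\em loop} $T_n$.
We write $*$ for an order which we are free to choose in $\{2,3,6\}$.

Any edge xy can be cut open to receive this loop.
Around y, the letter x then becomes xx.
Around x, the letter y becomes $\mathrm{y\,x}_n\mathrm y$, where $\mathrm x_2=\mathrm x$, $\mathrm x_3=\mathrm{xx}$ and $\mathrm x_6=\mathrm{xxx}$.

\paragraph{Lunes.}
Label the north pole 1 and the south pole r.
A {\em lune} is a digon between two edges which join the poles.
Its {\em word} lists the neighbours of the south pole in it, omitting the final 1.
The loops $\mathrm{11r}_*$, $\mathrm{1rr}_2$, $\mathrm{1rr}_3$ and $\mathrm{1rr}_6$ are lunes, which we name $a$, $b$, $c$ and $d$:
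$$
\begin{array}{c|cccc}
&a&b&c&d\\ \hline
\text{word}&1&\mathrm{1r}&\mathrm{1rr}&\mathrm{1rrr}\\
\text{order}&*&2&3&6
\end{array}
$$
Two more lunes contain small discs.
The lune $A$ has one inner vertex s, joined to both poles.
The lune $B$ has two adjacent inner vertices s, each joined to both poles.
Their words are 1s and 1ss, and their inner vertices are surrounded by 1r and 1rs respectively.

Inserting loops in the edges from the inner vertices to the poles gives the lunes of Table~\ref{tab:lunes}.
The rule for loops shows that these vertices then have corona $S$, hence angle $2\pi$ when $S$ closes.
In the first row the inner vertex sees half of $S$ and has order $2$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lllll}
$S$ & base & loops at each inner vertex & word & orders\\ \hline
1r1r & $A$ & none & 1s & $2$\\
1r1s & $A$ & 1ss$_2$ & 1s & $2$\\
1rsr & $A$ & rss$_2$ & 1ss & $2$\\
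111r & $A$ & 11s$_*$, 11s$_*$ & 1s & $*,*$\\
11rs & $B$ & 11s$_*$ & 1ss & $*,*$\\
11r1s & $A$ & 11s$_*$, 1ss$_2$ & 1s & $2,*$\\
11rsr & $A$ & 11s$_*$, rss$_2$ & 1ss & $2,*$\\
1rs1s & $B$ & 1ss$_2$ & 1ss & $2,2$\\
1rsrs & $B$ & rss$_2$ & 1ssss & $2,2$\\
1r1ss & $A$ & 1ss$_3$ & 1s & $3$\\
1rssr & $A$ & rss$_3$ & 1ss & $3$\\
1rsss & $B$ & see caption & 1ss & $3$\\
11rr & $A$ & 11s$_*$, rrs$_n$ & 1sr$_n$s & $n,*$\\
111rr & $A$ & 11s$_*$, 11s$_*$, rrs$_n$ & 1sr$_n$s & $n,*,*$\\
1rr1s & $A$ & 1ss$_2$, rrs$_n$ & 1sr$_n$s & $n,2$\\
1rrr & $A$ & rrs$_2$, rrs$_n$ & 1srsr$_n$s & $n,2$\\
1rrsr & $A$ & rrs$_n$, rss$_2$ & 1sr$_n$ss & $n,2$\\
1rrs & $B$ & rrs$_2$ at one, rrs$_n$ at the other & 1srssr$_n$s & $n,2$\\
11rrr & $A$ & 11s$_*$, rrs$_2$, rrs$_2$ & 1srsrs & $2,2,*$
\end{tabular}
\caption{The lune $w$ (or $w_n$) of a small corona $S$. For 1rsss, the edge ss is opened and receives two triangles sss around a new vertex of order $3$.}
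\label{tab:lunes}
\end{table}

Lunes placed side by side form a sphere, and the product $W$ of their words surrounds the south pole.
If the medium corona $R=W^m$ closes, this pole has order $m$.
Lemma~\ref{lem:sphere}, applied with the north pole, gives:

\begin{proposition}
\label{prop:lunes}
If $S$ and $R=W^m$ close, and if the orders of the lunes, together with $m$ when $m>1$, can be chosen to form a good list, then there is a packing.
\end{proposition}

For instance, with $S=\mathrm{1rsr}$ the lunes $acw$ give $R=\mathrm{11rr1ss}$ and the orders $*,3,2$, so we take $*=6$.
Table~\ref{tab:main} in Appendix~\ref{sec:list} contains $109$ applications of the proposition.

Table~\ref{tab:other} contains $14$ more pairs.
The first eight are small variations.
\begin{itemize}
\item[1--5.]
Exchange the roles of r and s in $a$, $A$ and $B$.
For 1 and 2, take $a$ and $B$, with the loop 1rr$_2$, respectively 1rr$_3$, at each inner vertex.
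For 3 and 4, take $B$ alone, with the loops 11r$_2$ and rrs$_2$, respectively the loop rrs$_3$, at each inner vertex.
For 5, take $aAA$; the inner vertices have order $3$.
The lists are $(*,2,2)$, $(*,3,3)$, $(2,2,2,2)$, $(3,3)$ and $(*,3,3)$.
\item[6, 7.]
Since rrrr closes, a triangle rrs with its legs glued together is a cap of order $4$.
Use it in a loop 1rr and add $a$, respectively $b$.
The list is $(4,2)$.
\item[8.]
Label the poles r and s.
Take the loop rrs$_2$ and two lunes $A$ with a large inner vertex.
The poles are flat and the two large vertices have the same angle, which is $\pi/2$ by Gauss--Bonnet.
\end{itemize}
The last six are described in the plane.
\begin{itemize}
\item[9.]
The three large neighbours of a small disc span an isosceles triangle, and so do those of a medium disc.
In both triangles the legs are the segments which separate a small from a medium disc.
Reflection in the bases thus gives two rhombi with equal sides, with angles $\theta$ and $\varphi$, say.
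Arrange them as a chessboard: the sides along a row have directions $0$ and $\theta-\varphi$ alternately, and those along a column have directions $\theta$ and $\pi-\varphi$.
\item[10.]
Centre medium discs at the vertices of the Archimedean tiling 4.6.12, and put one disc in each face.
\item[11, 12.]
Centre equal discs at the vertices of the tiling 3.12.12.
Line each dodecagon with a ring of twelve smaller discs, each touching two of the first ones.
For 11, cut the dodecagon of their centres into a hexagon, six squares and six triangles, and put a disc at each new vertex, in each square and in the hexagon.
For 12, put a single disc inside the ring.
\item[13.]
Take $r=\rho_5$ and $s=r^2$.
Around a medium disc put six medium discs and then six large ones, and tile the plane with the resulting regular hexagon.
Replace each central disc by seven small ones.
\item[14.]
Take $r=\rho_3$, $s=r^2$ and $\varepsilon=\widehat{srs}$, so that $2\,\widehat{1rr}=\pi-\varepsilon$.
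Start from the two-size packing in which straight rows of large discs alternate with zigzags of medium discs.
The angles of these zigzags are alternately $\pi-\varepsilon$ and $\pi+\varepsilon$.
The medium discs of the corona rrsrs span an isosceles triangle with base $2r$ and apex angle $\varepsilon$.
Reflect it in a leg, and repeat the resulting kite by half-turns about the midpoints of its long sides.
This gives a band bounded by two such zigzags.
Cut the packing along its zigzags and insert these bands.
The medium coronas are 11rssr and 1rssssr.
\end{itemize}

\section{Two phases}
\label{sec:two}

A packing has {\em two phases} if no small disc touches a medium one.

\begin{proposition}
\label{prop:two}
Exactly $18$ pairs admit a packing with two phases: any two of $\rho_3,\rho_4,\rho_5,\rho_7,\rho_8,\rho_9$, and $\rho_2$ with one of $\rho_5,\rho_8,\rho_9$.
\end{proposition}

\begin{proof}
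Both $r$ and $s$ appear in Table~\ref{tab:ten}.
The edges between large discs cut the plane into {\em tiles}.
A tile is an empty equilateral triangle, or it holds a cluster of discs of a single size $x<1$.
A corner of a tile containing $k\ge1$ such discs measures $2\,\widehat{11x}+(k-1)\widehat{x1x}$.
The cases $k=1$, $k\ge2$ and $k\ge3$ require the factors 111, 11x and x1x respectively in the word of $x$.
This gives the corners in the table.

Around a large disc, the corners come from two rows of the table or measure $60^\circ$, and they add up to $360^\circ$.
No such sum contains $108^\circ$, which excludes $\rho_0$.
The only sum with a corner of $\rho_1$ is $2\times104.72^\circ+150.55^\circ$, and $\rho_6$ has no corner.
In both cases a large disc which touches a disc of size $x$ meets only tiles of that size.
By connectedness the third size is absent, which excludes $\rho_1$ and $\rho_6$.

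A sum with a corner of $\rho_2$ is $99.34^\circ+140.66^\circ$, completed by $120^\circ$ or by twice $60^\circ$.
So each region left free by the hexagons of $\rho_2$ has sides $2$ and angles $60^\circ$ or $120^\circ$.
It is a triangle, a rhombus or a regular hexagon.
The tiles at its vertices are triangles or regular hexagons, and they fill it.
The other size is therefore $\rho_5$, $\rho_8$ or $\rho_9$.

Conversely, each of the six values in the statement fills a strip between two straight rows of large discs.
Use a zigzag for $\rho_3$, a row of hexagons and empty triangles for $\rho_5$, and a row of tiles for the others.
Any two kinds of strips can be stacked.
For $r=\rho_2$, the sphere $aac$ with orders $2,6,3$ gives a two-size packing which contains regular hexagons made of six empty triangles.
These can be replaced by tiles of $\rho_5$, $\rho_8$ or $\rho_9$.
\end{proof}

\section{Eight small coronas}

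Say that a small corona is {\em alone} in a packing if it is the only one there apart from ssssss.

\begin{proposition}
\label{prop:holes}
Exactly $23$ pairs admit a packing in which one of {\rm 11r, 1rr, rrr, rrss} is alone.
\end{proposition}

\begin{proof}
The small discs lie singly, or in threes for rrss, in holes between three mutually tangent bigger discs.
Removing them leaves a compact packing with two sizes.
So $r=\rho_i$, and $i\ne0$ as above.
Each of $\rho_1,\ldots,\rho_9$ does admit a compact packing using both sizes \cite{Ken06}.

Such a packing has a hole 11r, 1rr or rrr exactly when its word contains 11, 1x or xx respectively.
This holds for $8$, $7$ and $4$ of the nine words, and a hole rrr can be filled in two ways.
By Descartes' circle formula and Table~\ref{tab:ten}, the four families are
$$
\frac1s=2+\frac1r+2\sqrt{1+\frac2r},\qquad
\frac1s=1+\frac{2+2\sqrt{1+2r}}r,\qquad
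s=\rho_8r,\qquad s=\rho_9r.
$$
For a given $r$ these values of $s$ decrease strictly, so there are $8+7+4+4$ pairs.
\end{proof}

\begin{lemma}
\label{lem:odd}
None of {\rm 1rss, 11rss, 1rrss, 1srss} is alone in a packing.
\end{lemma}

\begin{proof}
Each of these words has one factor ss, which lies between a 1 and an r.
If one of them were alone, the three discs across the sides of the corresponding triangle sss would be alternately large and medium.
This is impossible since three is odd.
\end{proof}

\section{One phase}
\label{sec:one}

A {\em link} is a small disc and a medium disc which touch each other, and of which at least one touches a large disc.
By Lemma~\ref{lem:unique}, the coronas $S/R$ of a link determine $(r,s)$.

\begin{lemma}
\label{lem:link}
A packing without a link has two phases.
\end{lemma}

\begin{proof}
Call {\em border disc} a disc of size $x<1$ which touches a large disc.
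As there is no link, its corona is the word of Table~\ref{tab:ten} with $\rho_i=x$.
Its neighbours of size $x$ are border discs too, except possibly the middle one, $D$, of 11xxx.
In that case the next disc around $D$ is a border disc, and $D$ is again the middle of its xxx.
Going round, all the neighbours of $D$ are border discs of size $x$.

So the large discs, the border discs and these middle discs form a set closed under contact.
This set is the whole packing, and no small disc in it touches a medium one.
\end{proof}

The next lemma discards pairs of coronas which close on the boundary of the domain, where subdivision could not reject them.
If $S$ and $R$ have angle vectors $k$ and $l$, put
\begin{align*}
X(S)&=\big(6(k_1+k_2+k_4)+3(k_3+k_5)+2k_6-12,\ -k_2,\ -2k_4,\ -k_5\big),\\
Y(R)&=\big(6l_1+3l_2+2l_4-12,\ l_3,\ l_5,\ 2l_6\big).
\end{align*}

\begin{lemma}
\label{lem:limits}
The coronas $S/R$ of a link satisfy the following conditions:
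\begin{enumerate}
\item $6l_1+3(l_2+l_3)+2(l_4+l_5+l_6)>12$;
\item their angle vectors differ after each {\rm s} is replaced by {\rm r};
\item $X(S)$ and $Y(R)$ are not proportional, and neither are they after each {\rm 1} is replaced by {\rm r}.
\end{enumerate}
\end{lemma}

\begin{proof}
The first condition says that $M_R(0,1)>2\pi$.
The second follows from $P_S(r,1)<2\pi<M_R(r,1)$.

For the third, let $v=(\frac\pi6,\widehat{1rs},\widehat{rrs},\frac12\widehat{srs})$, evaluated at $(0,u)$.
There the angles at large vertices of the triangles concerned vanish, which gives
$$
P_S(0,u)-2\pi=X(S)\cdot v,\qquad M_R(0,u)-2\pi=Y(R)\cdot v.
$$
Both numbers are nonnegative and one is positive.
But the last three coordinates show that a factor of proportionality would be negative.
After 1 is replaced by r, the two products become $P_S(1,u)-2\pi$ and $M_R(1,u)-2\pi$.
Both are nonpositive and one is negative, so the same argument applies.
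\end{proof}

We can now describe the {\em sieve} of Appendix~\ref{sec:code}.
It starts from the pairs $S/R$ which satisfy Lemma~\ref{lem:limits} and the hypotheses of Lemma~\ref{lem:unique}.
By \eqref{eq:ten} only finitely many matter.
It quarters the rectangle $[0,1]\times[1,10]$ of the $(r,u)$-plane $64$ times.
Each angle is monotone in each variable, so its values at the corners of a box bound it on the box.
A corona {\em may close} in a box if these bounds allow its sum to be $2\pi$.

A pair $S/R$ is kept in a box only if:
\begin{enumerate}
\item $S$ and $R$ may close;
\item for each factor ysz of $R$, some small corona with the factor yrz may close;
\item when $S$ is one of the eight words of Proposition~\ref{prop:holes} and Lemma~\ref{lem:odd}, a second small corona other than ssssss may close;
\item at the last level, some large corona may close which contains r if $R$ contains 1, and contains s otherwise.
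\end{enumerate}
The pairs kept in some box of the last level are printed.

\begin{lemma}
\label{lem:sieve}
Suppose that the sieve terminates normally.
If none of these eight words is alone in a packing, then the coronas of each of its links are printed, up to equality of angle vectors.
\end{lemma}

\begin{proof}
Follow a nested sequence of boxes containing the point $(r,u)$ of the packing.
Conditions 1 and 3 clearly hold.
For condition 2, the small disc in the middle of ysz touches y, the medium disc and z consecutively.
For condition 4, take a large neighbour of the medium disc if there is one, and of the small disc otherwise.
\end{proof}

Here is the statement which we have not verified.

\begin{quote}
{\bf (C)} The sieve terminates normally.
Each printed pair has the angle vectors of a pair of Appendix~\ref{sec:list}, or of one of the four pairs
\begin{center}
11rr/1rrrrs,\quad 111rr/1rrrrs,\quad 1rr1s/1rrrrs,\quad rrsrs/1rssssr,
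\end{center}
or of one of the eight {\em exceptional} pairs
\begin{center}
1rsrs/1rr1ss,\quad rrrs/11rssr,\quad rrrrs/11rssr,\quad rrrss/11rssr,\\
rrrs/1rssrssr,\quad rrrrr/1rsrsr,\quad 11rr/11rrs,\quad 1rr1s/11rrs.
\end{center}
\end{quote}

The four pairs give no new radii.
Indeed 1rrrrs closes exactly when $bw_2=\mathrm{1r1srs}$ does, namely when $\widehat{1rr}+\widehat{1rs}+\widehat{rrs}=\pi$, and rrsrs/1rssssr occurs in construction 14.

\begin{lemma}
\label{lem:eight}
If a packing has a link, then it has a link which is not exceptional.
\end{lemma}

\begin{proof}
Suppose that all the links are exceptional.
The words involved are determined by their angle vectors, except that 1rssrssr shares its vector with 1rsrsssr.
We exclude the pairs in turn.

{\bf 1rsrs/1rr1ss.}
The medium disc between the two s of 1rsrs forms a link with the centre.
Its corona contains sss, so it is not 1rr1ss.

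{\bf rrrs, rrrrs or rrrss.}
The word 1rsrsssr cannot occur, because the middle disc of sss would belong to a link and rrrs has no factor srs.
The medium corona therefore has a factor 1rss.
Let $E$ and $D$ be the second and third discs of this factor.
The corona of $D$ has a single run of letters r, of length at least three, so that of $E$ contains 1rsr.
But $D$ and $E$ form a link, and neither 11rssr nor 1rssrssr contains 1rsr.

{\bf rrrrr/1rsrsr.}
Consider the pentagon of medium discs around the small disc.
At a vertex with corona 1rsrsr, one side of the pentagon faces a large disc and the other a small disc, whose corona is again rrrrr.
The far end of this second side has the factor rsrsr, which covers $216^\circ$.
Without a large disc, consecutive medium neighbours are $60^\circ$, $108^\circ$ or more than $156^\circ$ apart, so the remaining $144^\circ$ cannot be filled.
Both adjacent vertices thus touch a large disc and have corona 1rsrsr.
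The five sides then face large and small discs alternately, which is impossible.

{\bf 11rr/11rrs and 1rr1s/11rrs.}
Let $E$, $F$ and $D$ be the last three discs of 11rrs.
Since $D$ and $F$ form a link, $F$ has corona 11rrs, and this puts 1rr1 in the corona of $E$.
No remaining exceptional pair has this factor, so $E$ touches no small disc.
Then $r$ is $\rho_2$, $\rho_6$ or $\rho_9$.
But the two pairs close at $r\approx0.299$ and $r\approx0.378$.
\end{proof}

\section{Conclusion}

Let $\mathcal L$ consist of the $109+14$ pairs of Appendix~\ref{sec:list}, the $18$ pairs of Proposition~\ref{prop:two} and the $23$ pairs of Proposition~\ref{prop:holes}.
Each of them admits a packing.

Let us check that they are distinct.
The last $41$ have explicit values which separate them; the closest are $(\rho_2,0.1003)$ and $(\rho_2,0.1010)$.
The values of Appendix~\ref{sec:list} separate all the others, with four exceptions.

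Three of these are $(aw)^2$ and $dw$, for 11rs and for 11r1s, and $bbw$ and $acw$ for 1rsr.
A coincidence would give $\widehat{1r1}+\frac\pi3=2\,\widehat{1rr}$, that is, $\widehat{11r}+\widehat{1rr}=\frac{2\pi}3$.
The cosines of these last two angles are $\frac1{1+r}$ and $\frac r{1+r}$.
Their sum is $1$, which forces the two angles to be equal, and so $r=1$.
The fourth exception is $ww$ and $aaw$ for 1rssr.
A coincidence would give $\widehat{1r1}=\frac\pi2$ and $r=\sqrt2-1$, whereas $ww$ has $r>0.416$.

Hence $|\mathcal L|=164$, and parts 1 and 2 of Theorem~\ref{th:here} are proved.

Now assume (C), and consider a packing not covered by Propositions~\ref{prop:two} and~\ref{prop:holes}.
By Lemmas~\ref{lem:link} and~\ref{lem:eight} it has a link which is not exceptional.
By Lemmas~\ref{lem:odd} and~\ref{lem:sieve} the coronas of this link are printed.
By (C) they close at a point of $\mathcal L$, and by Lemma~\ref{lem:unique} this point is $(r,s)$.
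This proves part 3.

\appendix

\section{Packings}
\label{sec:list}

Each entry gives $(r,s)$ in thousandths, with an error below one unit.
To check an entry, use \eqref{eq:angle} to follow the curve $P_S=2\pi$.
Along it, $M_R-2\pi$ is continuous and decreasing in $r$, and it changes sign at the stated place.
This shows that an exact solution exists, with $s<r<1$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lp{0.76\textwidth}r}
$S$ & lunes and radii & \\ \hline
1r1r & \raggedright
\e{aaw}{230}{165}, \e{abw}{414}{249}, \e{bbw}{751}{356}, \e{aww}{333}{215}, \e{bww}{581}{308}, \e{www}{464}{268}, \e{aaaw}{530}{291}, \e{aabw}{807}{371}, \e{aaww}{667}{333}, \e{awww}{824}{375}, \e{cw}{235}{168}, \e{dw}{658}{331}, \e{acw}{754}{357} & 13\\
1r1s & \raggedright
\e{aaw}{206}{124}, \e{abw}{365}{175}, \e{bbw}{662}{237}, \e{aww}{266}{146}, \e{bww}{458}{198}, \e{www}{333}{167}, \e{aaaw}{485}{204}, \e{aabw}{737}{248}, \e{aaww}{562}{219}, \e{abww}{840}{262}, \e{awww}{643}{234}, \e{bwww}{949}{275}, \e{wwww}{729}{247}, \e{cw}{189}{117}, \e{dw}{547}{216}, \e{acw}{668}{238} & 16\\
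1rsr & \raggedright
\e{aaw}{254}{103}, \e{abw}{465}{166}, \e{bbw}{847}{253}, \e{aww}{411}{151}, \e{bww}{729}{229}, \e{www}{636}{208}, \e{aaaw}{575}{194}, \e{aabw}{883}{259}, \e{aaww}{788}{241}, \e{cw}{284}{113}, \e{dw}{784}{240}, \e{acw}{848}{253} & 12\\
111r & \raggedright
\e{abw}{457}{331}, \e{bbw}{769}{387}, \e{(aw)^2}{700}{377}, \e{(w)^3}{554}{352}, \e{cw}{320}{294}, \e{dw}{694}{376} & 6\\
11rs & \raggedright
\e{bw}{189}{141}, \e{(w)^2}{263}{166}, \e{aaw}{336}{186}, \e{abw}{532}{225}, \e{bbw}{867}{268}, \e{(aw)^2}{825}{264}, \e{(w)^3}{737}{254}, \e{cw}{413}{203}, \e{dw}{823}{264} & 9\\
11r1s & \raggedright
\e{bbw}{880}{616}, \e{(aw)^2}{840}{609}, \e{(w)^3}{756}{591}, \e{dw}{839}{608} & 4\\
11rsr & \raggedright
\e{aaw}{500}{446}, \e{abw}{794}{569}, \e{(w)^2}{618}{500}, \e{cw}{730}{545} & 4\\
1rs1s & \raggedright
\e{aaw}{477}{401}, \e{abw}{737}{478}, \e{(w)^2}{549}{425} & 3\\
1rsrs & \raggedright
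\e{aw}{438}{299}, \e{bw}{822}{468}, \e{aaw}{865}{484} & 3\\
1r1ss & \raggedright
\e{abw}{491}{410}, \e{aww}{463}{399}, \e{www}{657}{464}, \e{(aw)^2}{779}{497}, \e{dw}{776}{496}, \e{acw}{836}{510} & 6\\
1rssr & \raggedright
\e{aw}{78}{72}, \e{bw}{226}{182}, \e{ww}{417}{295}, \e{aaw}{415}{294}, \e{abw}{707}{432}, \e{aww}{866}{496}, \e{cw}{605}{388} & 7\\
1rsss & \raggedright
\e{aw}{66}{57}, \e{bw}{175}{128}, \e{ww}{282}{181}, \e{aaw}{357}{212}, \e{abw}{596}{292}, \e{aww}{644}{305}, \e{cw}{473}{254} & 7\\
11rr & \raggedright
\e{aw_2}{250}{188}, \e{bw_2}{500}{286}, \e{aaw_2}{618}{322}, \e{aw_3}{515}{290}, \e{w_6}{333}{225} & 5\\
111rr & \raggedright
\e{bw_2}{792}{638}, \e{w_6}{712}{610} & 2\\
1rr1s & \raggedright
\e{aw_2}{373}{364}, \e{bw_2}{719}{535}, \e{aaw_2}{788}{562}, \e{aw_3}{724}{536}, \e{w_6}{602}{484} & 5\\
1rrr & \raggedright \e{aw_2}{690}{311}, \e{w_3}{514}{246} & 2\\
1rrsr & \raggedright \e{aw_2}{591}{427}, \e{w_3}{396}{309} & 2\\
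1rrs & \raggedright \e{aw_2}{611}{197}, \e{w_3}{423}{148} & 2\\
11rrr & \raggedright \e{w}{593}{509} & 1
\end{tabular}
\caption{The $109$ pairs given by Proposition~\ref{prop:lunes}. An exponent is the order $m$ of the south pole.}
\label{tab:main}
\end{table}

\begin{table}[ht]
\centering
\small
\begin{tabular}{rll|rll}
1 & 11rr/1r1rs & (261, 193) & 8 & 1r1rr/1s1srs & (692, 558)\\
2 & 11rr/1rr1rs & (674, 337) & 9 & 11r1r/1r1s1s & (834, 651)\\
3 & 1rrrr/11rsrs & (733, 546) & 10 & rrrr/1rrrsr & (349, 145)\\
4 & 1rrrr/1rsrrs & (566, 440) & 11 & rrrr/11rrsr & (632, 262)\\
5 & 11r1r/1s1s1s & (787, 635) & 12 & 1srrs/rrssrss & (552, 349)\\
6 & rrrr/11rsr & (217, 90) & 13 & rrsss/11rssr & (386, 149)\\
7 & rrrr/1r1rsr & (620, 257) & 14 & rrsrs/11rssr & (533, 284)
\end{tabular}
\caption{The $14$ other pairs of Section~\ref{sec:spheres}.}
\label{tab:other}
\end{table}

\clearpage
\section{Code}
\label{sec:code}

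This is the sieve, in Python. It has not been executed.
Angles are evaluated to $50$ digits, stored as integers in units of $10^{-30}$ of a turn, and widened by two units.
Large coronas are handled through their angle vectors, with two necessary conditions.
First, the counts of 1r, 1s and rs have the same parity.
Second, a letter which is doubled either is the only letter or is adjacent somewhere to another letter.

{\small
\begin{verbatim}
from itertools import product
from functools import lru_cache
from mpmath import mp, mpf, atan2, sqrt, pi
mp.dps = 50
N, P = 10**30, ['11', '1r', '1s', 'rr', 'rs', 'ss']
I0, J0 = (mpf(0), mpf(1)), (mpf(1), mpf(10))

def pair(y, z): return min(y, z) + max(y, z)
def dot(k, a): return sum(i*j for i, j in zip(k, a))
def vec(w):
    v = [pair(w[i-1], w[i]) for i in range(len(w))]
    return tuple(v.count(p) for p in P)
def key(w, x):               # angle vector, and the factors y x z
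    return vec(w), frozenset(pair(w[i-2], w[i])
                             for i in range(len(w)) if w[i-1] == x)

@lru_cache(10**5)
def angles(x, r, u):
    c = {'1': r, 'r': 1, 's': u}
    return [int(N*atan2(c[x], sqrt(c[x]*(c[y]+c[z]) + c[y]*c[z]))/pi)
            for y, z in P]
def bounds(x, I, J):
    A = list(zip(*[angles(x, r, u) for r in I for u in J]))
    return [min(a)-2 for a in A], [max(a)+2 for a in A]
def closing(x, keys, I, J):
    lo, hi = bounds(x, I, J)
    return [k for k in keys if dot(k[0], lo) <= N <= dot(k[0], hi)]

LOW = dict(zip(P, bounds('r', I0, J0)[0]))
def grow(w, room):
    if len(w) > 2: yield w
    for y in '1rs':
        a = LOW[pair(w[-1], y)]
        if a < room: yield from grow(w+y, room-a)
MEDIUM = {key(w, 's'): w for w in grow('s', N)}
TEN = '11111 1111s 111ss 11s1s 1111 11sss 1s1ss 111s 111 11ss'.split()
SMALL = {key(w, 'r'): ''.join(w) for t in TEN
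         for w in product(*['1r' if x == '1' else 's' for x in t])}
EIGHT = [key(w, 'r') for w in
         '11r 1rr rrr rrss 1rss 11rss 1rrss 1srss'.split()]

def parallel(S, R):
    a,b,c,d,e,f = vec(S); X = (6*(a+b+d)+3*(c+e)+2*f-12, -b, -2*d, -e)
    a,b,c,d,e,f = vec(R); Y = (6*a+3*b+2*d-12, c, e, 2*f)
    return dot(X, Y)**2 == dot(X, X)*dot(Y, Y)
def allowed(S, R):
    return ('1' in S+R and dot(vec(R), (6,3,3,2,2,2)) > 12
        and vec(S.replace('s', 'r')) != vec(R.replace('s', 'r'))
        and not parallel(S, R)
        and not parallel(S.replace('1', 'r'), R.replace('1', 'r')))

def sums(lo, hi, a, b):      # all n >= 0 with n.lo <= a, n.hi >= b
    if len(lo) == 1:
        return [(i,) for i in range(max(0, -(-b//hi[0])), a//lo[0]+1)]
    return [(i,)+n for i in range(a//lo[0]+1)
            for n in sums(lo[1:], hi[1:], a-i*lo[0], b-i*hi[0])]
def letters(I, J):           # letters of large coronas which may close
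    lo, hi = bounds('1', I, J); out = ''
    assert min(lo) > 0
    for n in sums(lo, hi, N, N):
        a,b,c,d,e,f = n
        if b%2 == c%2 == e%2 and all(x in (0, sum(n)) or y
                for x, y in ((a, b+c), (d, b+e), (f, c+e))):
            out += ''.join(p for p, i in zip(P, n) if i)
    return out

def halves(I):
    m = (I[0]+I[1])/2
    return (I[0], m), (m, I[1])
def sieve(S, SS, RR, I, J, depth):
    SS = closing('s', SS, I, J)
    if S not in SS or (SS == [S] and S in EIGHT): return
    F = set().union(*[k[1] for k in SS])
    RR = closing('r', [k for k in RR if k[1] <= F], I, J)
    if RR and depth:
        for I2, J2 in product(halves(I), halves(J)):
            yield from sieve(S, SS, RR, I2, J2, depth-1)
    elif RR:
        L = letters(I, J)
        for k in RR:
            if ('r' if '1' in MEDIUM[k] else 's') in L:
                yield k[0], MEDIUM[k]

for S, w in SMALL.items():   # one line for each S, followed by its R's
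    if 'r' in w:
        RR = [k for k in MEDIUM if allowed(w, MEDIUM[k])]
        print(w, '/', *dict(sieve(S, SMALL, RR, I0, J0, 64)).values())
\end{verbatim}
}

\begin{thebibliography}{9}
\bibitem{CP19} R. Connelly, M. Pierre, {\em Maximally dense disc packings on the plane}, arXiv:1907.03652 (2019 version).
\bibitem{FT64} L. Fejes T\'oth, {\em Regular Figures}, Pergamon Press, 1964.
\bibitem{FHS18} Th. Fernique, A. Hashemi, O. Sizova, {\em Empilements compacts avec trois tailles de disque}, arXiv:1808.10677.
\bibitem{FHS21} Th. Fernique, A. Hashemi, O. Sizova, {\em Compact packings of the plane with three sizes of discs}, Discrete Comput. Geom. 66 (2021), 613--635.
\bibitem{Ken06} T. Kennedy, {\em Compact packings of the plane with two sizes of discs}, Discrete Comput. Geom. 35 (2006), 255--267.
\bibitem{Mes20} M. Messerschmidt, {\em On compact packings of the plane with circles of three radii}, Comput. Geom. 86 (2020), 101564.
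\bibitem{Mes21} M. Messerschmidt, {\em The number of configurations of radii that can occur in compact packings of the plane with discs of $n$ sizes is finite}, arXiv:2110.15831.
\bibitem{Thu} W. Thurston, {\em The Geometry and Topology of Three-Manifolds}, lecture notes, Princeton, 1980.
\end{thebibliography}

\end{document}
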